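\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{cite}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\cf}{cf.\ }
\newcommand{\ud}{\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ret}{{\mathrm{ret}}}
\newcommand{\adv}{{\mathrm{adv}}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\skal}[2]{\langle #1 , #2 \rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}

\begin{document}

\begin{center}
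{\LARGE A formula for Hadamard two-point functions \\[0.2cm] of the Dirac field} \\[0.6cm]
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
A short proof is given that the charged Dirac field has Hadamard two-point functions on every globally hyperbolic spin spacetime, for arbitrary gauge and Yukawa backgrounds. We multiply solutions by a cutoff in time and keep the positive half of their Fourier transform in time. The result fulfills the field equation, the anticommutation relation, and positivity exactly, and its wave front set can be read off from that of the causal propagator. Neither a deformation of the background nor an asymptotic construction is needed. It is also shown how to pass to a pure state.
\end{abstract}

\section{Introduction}

Since the work of Radzikowski \cite{Radzikowski}, the admissible two-point functions of a quantum field on a curved spacetime have been singled out by a condition on their wave front set. Wick powers, and with them perturbation theory, are built on such Hadamard two-point functions \cite{BFK, HollandsWald}. For the Dirac field in gauge and Yukawa backgrounds, this programme was carried out by Zahn \cite{Zahn}. His algebra of observables rests on the theorem that Hadamard two-point functions exist on every background \cite[Thm.~3.3]{Zahn}.

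There are three established routes to results of this kind. The one taken in \cite{Zahn} is the deformation argument of Fulling, Narcowich and Wald \cite{FNW}, see also \cite{FewsterVerch, DAntoniHollands, MurroVolpe}. The metric, the spin structure, and the background fields are deformed to static ones, with a complete Cauchy surface. One then needs the essential self-adjointness of the Dirac Hamiltonian, the Hadamard property of its spectral projections \cite{SahlmannVerch, Wrochna}, and the stability of this property under the transport back to the given spacetime. The second route is pseudodifferential \cite{Hollands, GerardStoskopf, CapoferriMurro}. Projections on the Cauchy data are constructed order by order, and general spacetimes are reached by gluing or by deformation. The third route, due to Islam and Strohmaier \cite{IslamStrohmaier} and completed by Fewster and Strohmaier \cite{FewsterStrohmaier}, follows Duistermaat and H\"ormander \cite{DH}. A Feynman parametrix is assembled from microlocal normal forms with the help of Fourier integral operators, and is then corrected by smooth kernels to obtain the field equation and positivity.

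Here we prove the theorem, in the generality of \cite{Zahn} and including positivity, by writing down the answer. Let $S$ be the causal propagator, $t$ a Cauchy time function, and $\chi(t)$ a real test function with $\int \chi^2 \ud t = 1$. With $B = i \gamma(\ud t)$, the time-slice identity reads $i S = - S B \chi^2 S$. Between the two factors $\chi$ we insert $\id = \Pi^+ + \Pi^-$, the splitting of a function of $t$ into positive and negative frequencies, and obtain
\[
 i S = W^+ + W^-, \qquad W^\pm = - S B \chi \Pi^\pm \chi S.
\]
These are the two-point functions. They are bi-solutions because of the outer factors $S$, and they are positive because the $\Pi^\pm$ are orthogonal projections. They are Hadamard because a null covector never has frequency zero. The $\Pi^\pm$ are not required to commute with the time evolution, even approximately, so nothing has to be adapted to the dynamics or corrected afterwards. From microlocal analysis we only use the propagation of singularities and the textbook rules for tensor products and compositions of kernels.

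We have not found this formula in the literature, but its ingredients have a history. The time-slice identity is standard, and the wave front set of the causal propagator goes back to \cite{DH}. We include proofs of both. Smearing a quadratic expression with $\chi^2$ and splitting it by Plancherel's theorem is a device from the theory of quantum energy inequalities \cite{FewsterQEI, FewsterVerch}, where a Hadamard state is given from the outset. The closest constructions of states are those of Brum and Fredenhagen \cite{BrumFredenhagen} and, for the Dirac field, Fewster and Lang \cite{FewsterLang}, which also combine the causal propagator with a smooth cutoff in time. The latter uses a spectral projection of the operator defined by the cut-off indefinite spinor pairing, and is carried out on ultrastatic slabs with compact Cauchy surface.

Section~\ref{sec:Classical} collects what we need about the classical field. The theorem is proved in Section~\ref{sec:Quantization}, which ends with a supplement on pure states. Appendix~\ref{app:Spinors} checks two properties of the spinor pairing, and Appendix~\ref{app:WF} proves the bound on the wave front set of $S$.

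\subsection{Notation and Conventions}
\label{sec:Notation}

Throughout, $(M, g)$ is an oriented, time-oriented, globally hyperbolic spacetime of dimension $n \geq 2$ and signature $(-, +, \dots, +)$, with volume form $\ud_g x$. Definitions are indicated by $\doteq$. By \cite[Thm.~1.1]{BernalSanchez}, we may assume that
\[
 M = \R \times \Sigma, \qquad g = - N^2 \ud t^2 + g_t,
\]
where $N > 0$, the $g_t$ are Riemannian, $\del_t$ is future directed, and every level set of $t$ is a Cauchy surface. For compact $L \subset M$ and $a \in \R$, the sets
\begin{equation}
\label{eq:Compact}
 J^+(L) \cap \{ t \leq a \}, \qquad J^-(L) \cap \{ t \geq a \}
\end{equation}
are compact \cite[Cor.~A.5.4]{BGP}.

Points of $T^* M$ are written as $p = (x, k) = (t, \sigma; \tau, \zeta)$, with $(\sigma, \zeta) \in T^* \Sigma$ and $\tau = k(\del_t)$. A nonzero null covector has $\tau \neq 0$, and $\Nc^\pm$ is the set of those with $\pm \tau > 0$. We write $p \sim q$ if $p$ and $q$ are nonzero null covectors on the same orbit of the geodesic flow. This is an equivalence relation which preserves $\Nc^+$ and $\Nc^-$. We set
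\[
 C_\pm \doteq \{ (p, q) \mid p \sim q, \ p \in \Nc^\pm \}, \qquad C \doteq C_+ \cup C_-.
\]
Fourier transforms are taken with $e^{- i k x}$. Operators are identified with their kernels, and
\[
 \WF'(K) \doteq \{ ((x, k), (y, l)) \mid (x, y; k, -l) \in \WF(K) \}.
\]
The following three general results will be used.
\begin{description}
\item[Tensor products:] $\WF(u \otimes v)$ is contained in the product of $\WF(u) \cup (\supp u \times \{ 0 \})$ and $\WF(v) \cup (\supp v \times \{ 0 \})$ \cite[Thm.~8.2.9]{Hormander}.
\item[Composition:] Let $K_1, K_2$ map test sections continuously to smooth sections. Assume that $K_2$ maps sections supported in a fixed compact set to sections supported in a fixed compact set, and that no pair in $\WF'(K_1)$ or $\WF'(K_2)$ contains a zero covector. Then $\WF'(K_1 K_2) \subset \WF'(K_1) \circ \WF'(K_2)$, in the sense of composition of relations \cite[Thm.~8.2.14]{Hormander}.
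\item[Propagation of singularities:] Let $R$ be a differential operator on a vector bundle with principal symbol $r(x, k) \, \id$, $r$ real, and let $u$ be a distributional section. Then $r = 0$ on $\WF(u) \setminus \WF(R u)$. An integral curve of the Hamiltonian vector field of $r$ in $\{ r = 0, \ \del_k r \neq 0 \}$ which avoids $\WF(R u)$ is either contained in $\WF(u)$ or disjoint from it. See \cite[Thm.~6.1.1]{DH} and, for systems, \cite[Thm.~4.2]{Dencker}.
\end{description}

\section{The classical field}
\label{sec:Classical}

Fix a compact Lie group $G$ and a finite dimensional complex representation $V$ with an invariant scalar product. As in \cite{Zahn}, a \emph{background} $(SM, P, A, m)$ consists of a spin structure $SM$ over $M$, a principal $G$ bundle $P$ with connection $A$, and a function $m \in C^\infty(M, \R)$. Let $E$ be the associated bundle of charged spinors, with fiber $\C^{2^{[n/2]}} \otimes V$ and covariant derivative $\nabla$. Its spaces of smooth sections and of test sections are denoted by $\E$ and $\D$, and $\D^*$ is the space of test sections of the dual bundle $E^*$. The Dirac operator is
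\[
 D \doteq - \gamma^\mu \nabla_\mu + m,
\]
and $D^*$ is its formal transpose, acting on $E^*$.

The Dirac conjugation $E \to E^*$ and its inverse are both denoted by $^+$. The conjugation defines the indefinite Hermitian form
\[
 (f, h) \doteq \int \skal{f^+}{h} \, \ud_g x.
\]
We need two standard facts, \cf Appendix~\ref{app:Spinors}. First, $(D f, h) = (f, D h)$ whenever $\supp f \cap \supp h$ is compact. Second, with
\[
 B \doteq i \gamma(\ud t),
\]
the expression $\skal{v^+}{B w}$ is a positive definite Hermitian form on each fiber of $E$.\footnote{This fixes the overall sign of the conjugation, which we take opposite to that of \cite{Zahn}. The sign drops out of Definition~\ref{def:Hadamard}, where the conjugation only enters \eqref{eq:Conjugation}, and there twice.}

\subsection{The causal propagator}

As $D^2$ is normally hyperbolic, $D$ has retarded and advanced propagators, see \cite{Dimock} and \cite[Ex.~3.16]{Baer}. These are the continuous maps $S_{\ret / \adv} : \D \to \E$ with
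\[
 D S_{\ret / \adv} f = f = S_{\ret / \adv} D f, \qquad \supp S_{\ret / \adv} f \subset J^\pm(\supp f).
\]
They fulfill $(S_\adv f, h) = (S_\adv f, D S_\ret h) = (f, S_\ret h)$. For the causal propagator $S \doteq S_\ret - S_\adv$, we thus have, on $\D$,
\begin{equation}
\label{eq:S}
 D S = 0 = S D, \qquad (f, S h) = - (S f, h).
\end{equation}

Choose $\chi \in C^\infty_c(\R, \R)$ with $\int \chi^2 \ud t = 1$, put $\theta(t) \doteq \int_{- \infty}^t \chi(s)^2 \ud s$, and regard both as functions on $M$. For $f \in \D$, the section $(1 - \theta) S_\ret f + \theta S_\adv f$ has compact support, by \eqref{eq:Compact}. Its image under $D$ is $f - [D, \theta] S f$, which is therefore annihilated by $S$. Since $[D, \theta] = - \chi^2 \gamma(\ud t) = i B \chi^2$, this gives the time-slice identity
\begin{equation}
\label{eq:TimeSlice}
 i S = - S B \chi^2 S.
\end{equation}

The last property of $S$ that we need is also classical. It is proved in Appendix~\ref{app:WF}.

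\begin{proposition}
\label{prop:WF}
The causal propagator fulfills $\WF'(S) \subset C$.
\end{proposition}

\section{Quantization}
\label{sec:Quantization}

For an operator $K$ on $E$, we write $K(f', h) \doteq \int \skal{f'}{K h} \, \ud_g x$, where $f' \in \D^*$ and $h \in \D$. For test sections $u = (f, f')$ and $v = (h, h')$ of $E^\oplus \doteq E \oplus E^*$, one sets
\[
 D^\oplus u \doteq (D f, - D^* f'), \qquad u^+ \doteq ({f'}^+, f^+), \qquad S^\oplus(u, v) \doteq S(f', h) + S(h', f).
\]
The objects to be constructed are the following \cite[Def.~3.1]{Zahn}.

\begin{definition}
\label{def:Hadamard}
A distribution $\omega \in \Gamma^\infty_c(M^2, E^\oplus \boxtimes E^\oplus)'$ is called a \emph{Hadamard two-point function} if, for all $u$ and $v$,
\begin{align}
\label{eq:FieldEquation}
 \omega(D^\oplus u, v) & = 0, \\
\label{eq:Anticommutator}
 \omega(u, v) + \omega(v, u) & = i S^\oplus(u, v), \\
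\label{eq:Conjugation}
 \overline{\omega(u, v)} & = \omega(v^+, u^+), \\
\label{eq:Hadamard}
 \WF'(\omega) & \subset C_+.
\end{align}
We call it \emph{positive} if, in addition, $\omega(u^+, u) \geq 0$ for all $u$.
\end{definition}

\subsection{The frequency splitting}

In order to take Fourier transforms in $t$, we identify the fibers of $E$ at different times. Write $\ud_g x = \mu \, \ud t \, \ud \sigma$, with $\ud \sigma$ a smooth positive density on $\Sigma$, and equip $E$ with the positive definite metric $\mu \skal{v^+}{B w}$. Take any connection compatible with this metric. Parallel transport along the lines $\R \times \{ \sigma \}$ identifies $E$, smoothly and unitarily, with the pull-back of $E_0 \doteq E|_{t = 0}$. Then
\begin{equation}
\label{eq:L2}
 (f, B h) = \skal{f}{h}_{L^2}, \qquad L^2 \doteq L^2(\R, L^2(\Sigma, E_0)).
\end{equation}

Let $\Pi^\pm$ be the operator on $L^2$ which multiplies the Fourier transform in $t$ by the characteristic function of $\{ \pm \tau > 0 \}$.\footnote{For the opposite convention on the forward cone or on the Fourier transform, exchange $\Pi^+$ and $\Pi^-$.} By Plancherel's theorem, the $\Pi^\pm$ are orthogonal projections with $\Pi^+ + \Pi^- = \id$. With respect to $\ud t \, \ud \sigma$, their kernels are
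\[
 \frac{\pm i}{2 \pi (t - t' \pm i 0)} \, \delta(\sigma, \sigma').
\]
In particular, they map $\D$ continuously to $\E$ and do not enlarge the projection of the support to $\Sigma$. The primed wave front set of the first factor is $\{ t = t', \ \tau = \tau', \ \pm \tau > 0 \}$, and that of the second is $\{ \sigma = \sigma', \ \zeta = \zeta' \neq 0 \}$. By the rule for tensor products, every element of $\WF'(\Pi^\pm)$ is of the form
\[
 ((t, \sigma; \tau, \zeta), (t', \sigma; \tau, \zeta)), \qquad \text{with } \tau = 0, \text{ or with } t = t' \text{ and } \pm \tau > 0.
\]
Neither covector in such a pair can vanish, as then both would. Moreover, the alternative $\tau = 0$ does not occur for null covectors. Hence
\begin{equation}
\label{eq:Selection}
 \WF'(\Pi^\pm) \circ C \subset C_\pm.
\end{equation}

\subsection{Two-point functions}
\label{sec:TwoPoint}

If $f$ is supported in a fixed compact set, then so is $\chi S f$, by \eqref{eq:Compact}, and hence also $\chi \Pi^\pm \chi S f$. We may therefore define continuous operators
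\begin{equation}
\label{eq:W}
 W^\pm \doteq - S B \chi \Pi^\pm \chi S : \D \to \E.
\end{equation}
From \eqref{eq:S} and \eqref{eq:TimeSlice}, we get
\begin{equation}
\label{eq:WAlgebra}
 D W^\pm = 0 = W^\pm D, \qquad W^+ + W^- = i S.
\end{equation}
From \eqref{eq:S} and \eqref{eq:L2}, we get
\begin{equation}
\label{eq:WPositive}
 W^\pm(f^+, h) = (S f, B \chi \Pi^\pm \chi S h) = \skal{\chi S f}{\Pi^\pm \chi S h}_{L^2},
\end{equation}
which is a positive semidefinite Hermitian form in $f$ and $h$. For the wave front set, note that the smooth factors $\chi$ and $B$ do not enlarge it, and that no pair in $C$ contains a zero covector. The composition rule, Proposition~\ref{prop:WF}, and \eqref{eq:Selection} thus give $\WF'(B \chi \Pi^\pm \chi S) \subset C_\pm$. A second application of the composition rule gives
\begin{equation}
\label{eq:WWF}
 \WF'(W^\pm) \subset C \circ C_\pm = C_\pm.
\end{equation}

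What is left is a translation to the double spinor notation. For $u = (f, f')$ and $v = (h, h')$, set
\begin{equation}
\label{eq:omega}
 \omega(u, v) \doteq W^+(f', h) + W^-(h', f).
\end{equation}
Conditions \eqref{eq:FieldEquation} and \eqref{eq:Anticommutator} are the two parts of \eqref{eq:WAlgebra}. As the forms \eqref{eq:WPositive} are Hermitian and positive,
\begin{align*}
 \overline{\omega(u, v)} & = W^+(h^+, {f'}^+) + W^-(f^+, {h'}^+) = \omega(v^+, u^+), \\
 \omega(u^+, u) & = W^+(f^+, f) + W^-(f', {f'}^+) \geq 0.
\end{align*}
Finally, the nonzero components of $\omega$ are the kernel of $W^+$ and the kernel of $W^-$ with its arguments exchanged. On $\WF'$, the exchange acts as $((x, k), (y, l)) \mapsto ((y, -l), (x, -k))$, which maps $C_-$ to $C_+$. So \eqref{eq:Hadamard} follows from \eqref{eq:WWF}. This completes the proof of the main result:

\begin{theorem}
\label{thm:Main}
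Every background $(SM, P, A, m)$ admits a Hadamard two-point function. A positive one is given by \eqref{eq:W} and \eqref{eq:omega}.
\end{theorem}

\begin{remark}
The background entered only through the normal hyperbolicity of $D^2$, the symmetry of $D$, and the positivity of $B$. The proof therefore covers the charged field of any formally self-adjoint Dirac-type operator of definite type, as considered in \cite{FewsterStrohmaier}. Also note that \eqref{eq:Anticommutator} and \eqref{eq:Hadamard} imply Proposition~\ref{prop:WF}, so every proof of the theorem establishes that proposition, at least implicitly.
\end{remark}

\begin{remark}
\label{rem:Static}
To compare with the ground state used in \cite{Zahn}, suppose that the solutions are of the form $e^{i t H} \psi$, with $H$ self-adjoint on $L^2(\Sigma, E_0)$. In terms of the Cauchy data $\psi$, the form \eqref{eq:WPositive} for $W^+$ is then given by the operator $F(H)$, where
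\[
 F(\lambda) = \frac{1}{2 \pi} \int_0^\infty \lvert \hat \chi(\tau - \lambda) \rvert^2 \, \ud \tau.
\]
Thus the step function that defines the ground state is replaced by a smooth function, which differs from it by a rapidly decreasing term.
\end{remark}

\subsection{Pure states}

Purity is not part of Definition~\ref{def:Hadamard}, and Remark~\ref{rem:Static} shows that the quasi-free state defined by $\omega$ is in general mixed. Since the deformation argument can produce pure states, we show that the present method can, too. We round the covariance to a projection, as in the work of Powers and St{\o}rmer \cite{PowersStormer}, and control the wave front set by the Cauchy--Schwarz argument familiar from \cite{SVW}.

Let $\Hc$ be the closure of $\chi S \D$ in $L^2$. By \eqref{eq:WAlgebra} and \eqref{eq:WPositive}, this is the Hilbert space obtained from the form $(f, i S h)$, over which the CAR algebra is built. The compressions $Q^\pm$ of $\Pi^\pm$ to $\Hc$ are positive and add up to $\id$. Let $\tilde Q^+$ be the spectral projection of $Q^+$ for $(\frac{1}{2}, 1]$, and $\tilde Q^- \doteq \id - \tilde Q^+$. Then $\tilde Q^\pm \leq 2 Q^\pm$. Define distributions $\tilde W^\pm$ by
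\[
 \tilde W^\pm(f^+, h) \doteq \skal{\chi S f}{\tilde Q^\pm \chi S h}_{L^2}.
\]
They are Hermitian and positive, and fulfill \eqref{eq:WAlgebra}. As the $\tilde Q^\pm$ are projections, the corresponding quasi-free state is pure \cite{Araki, PowersStormer}.

To see that they also fulfill \eqref{eq:WWF}, take $f, h \in \D$ supported in charts, and put $f_k \doteq e^{i k x} f$ and $h_l \doteq e^{i l y} h$. The Cauchy--Schwarz inequality gives
\[
 \lvert \tilde W^\pm(f_k^+, h_l) \rvert^2 \leq 4 \, W^\pm(f_k^+, f_k) \, W^\pm(h_l^+, h_l).
\]
Here $\tilde W^\pm(f_k^+, h_l)$ is the localized Fourier transform of $\tilde W^\pm$ at $(k, -l)$, and both factors on the right are polynomially bounded. Let $(x_0, k_0) \notin \Nc^\pm$ with $k_0 \neq 0$. For $f$ supported near $x_0$, the first factor decreases rapidly in a cone around $k_0$, by \eqref{eq:WWF}. For any $l_0$, one has $\lvert l \rvert \leq c \lvert k \rvert$ in a small cone around $(k_0, l_0)$, so the left hand side decreases rapidly there. The same reasoning applies to the second variable. Hence, every nonzero covector occurring in a pair in $\WF'(\tilde W^\pm)$ lies in $\Nc^\pm$. In particular, $\WF'(\tilde W^+)$ and $\WF'(\tilde W^-)$ are disjoint. From $\tilde W^\pm = i S - \tilde W^\mp$ we conclude that $\WF'(\tilde W^\pm)$ is contained in $\WF'(S) \subset C$, and thus in $C_\pm$. Inserting $\tilde W^\pm$ in \eqref{eq:omega}, we obtain:

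\begin{proposition}
On every background, there is a pure quasi-free state whose two-point function is Hadamard.
\end{proposition}

\appendix

\section{The spinor pairing}
\label{app:Spinors}

Choose matrices with $\{ \gamma^a, \gamma^b \} = 2 \eta^{a b}$, such that $\gamma^0$ is anti-Hermitian and the others are Hermitian. On $\C^{2^{[n/2]}} \otimes V$, the conjugation is $z^+ \doteq i z^* \gamma^0$. The form $\skal{z^+}{w}$ is Hermitian, and each $\gamma^a$ is skew with respect to it. It is invariant under $\Spin_0 \times G$, so it defines a parallel form on $E$. As Clifford multiplication is parallel and $m$ is real,
\[
 \skal{(D f)^+}{h} - \skal{f^+}{D h} = \nabla_\mu \skal{f^+}{\gamma^\mu h},
\]
and integration gives the symmetry of $D$. In an oriented, time-oriented orthonormal coframe with $e^0 = N \ud t$, we have $B = i N^{-1} \gamma^0$. Since $(i \gamma^0)^2 = 1$, it follows that $\skal{z^+}{B w} = N^{-1} z^* w$, which is positive definite.

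\section{Singularities of the causal propagator}
\label{app:WF}

\begin{proof}[Proof of Proposition~\ref{prop:WF}]
Let $K$ be $S_\ret$ or $S_\adv$. Its kernel is supported in $\{ t(x) \geq t(y) \}$ or in $\{ t(x) \leq t(y) \}$, respectively. Furthermore, $D^2 K = D = K D^2$, and $\WF'(D)$ is contained in the diagonal of $T^* M \times T^* M$.

Let $(p, q) \in \WF'(S)$, with $p = (x, k)$ and $q = (y, l)$, and assume $k \neq 0$. We apply the propagation of singularities on $M^2$ to the differential operator $D^2$ acting on the first variable, whose principal symbol is $- g^{\mu \nu}(x) k_\mu k_\nu \, \id$. As $D^2 S = 0$, the covector $k$ is null. Let $p(s)$ be the maximal orbit of the geodesic flow through $p$. In primed notation and up to parametrization, the Hamiltonian curve through $(p, q)$ is $(p(s), q)$.

Suppose that $p \not\sim q$. Then this curve avoids $\WF'(D)$, so it is contained in $\WF'(K)$ or disjoint from it. An inextendible null geodesic meets every level set of $t$, so the curve leaves the support of $K$. It is therefore disjoint from $\WF'(K)$, for both choices of $K$. This contradicts $(p, q) \in \WF'(S)$, and we conclude that $p \sim q$.

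If $l \neq 0$, the same argument, with ${D^*}^2$ acting on the second variable, again gives $p \sim q$. As $k$ and $l$ do not both vanish, $(p, q) \in C$ in all cases.
\end{proof}

\end{document}
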